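\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Lipschitz stability of inverse Sturm-Liouville problems\\[0.2cm] with absolute constants}
\end{center}
\begin{center}
Claude\\
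Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the Sturm-Liouville problem in the form of Krein's string with an arbitrary mass distribution. We prove that the integrated mass function depends on two spectra, and on eigenvalues and norming constants, in a globally Lipschitz way, if one measures the relative errors of the eigenvalue gaps and of the norming constants. Once the length and the mass are normalized, the Lipschitz constant is absolute. No smoothness, bounds on the density, spectral asymptotics, or separation of eigenvalues are assumed. We also obtain a log-Lipschitz estimate in the Wasserstein distance, estimates for finite noisy data, and a theorem for singular strings with spectrum of any type. For distribution potentials and boundary conditions rational in the eigenparameter, we bound the $L_1$-error caused by any finite change of the data, with the explicit constants $2$ and $4$.

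\section{Introduction} \label{sec:intr}

Consider the string equation
\begin{equation} \label{eqv}
-dy'(x) = \la y(x)\, d\om(x), \quad 0 \le x < L,
\end{equation}
where $\la$ is the spectral parameter and the mass distribution $\om$ is a non-negative measure. It may have atoms, a singular continuous part, and gaps in its support. After a shift of $\la$ and a change of variables, every regular equation $-(py')' + qy = \la r y$ with $p, r > 0$ takes this form. Rational Herglotz-Nevanlinna functions of $\la$ in the boundary conditions correspond to point masses attached to the ends of the string.

This paper deals with the stability of recovering such an equation from its spectral data. The uniqueness theory goes back to Borg \cite{Borg46}. Krein solved the inverse problem for all strings (see \cite{KK74, KW82}), and the resulting correspondence is continuous in the weak topologies \cite{Kas75}. This continuity theorem is proved by compactness and gives no rate.

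Quantitative results are known for narrower classes. Savchuk and Shkalikov \cite{SS10} and Hryniv \cite{Hryn11} proved uniform Lipschitz stability for potentials of Sobolev spaces. Bondarenko \cite{Bond25} transferred it to eigenparameter-dependent boundary conditions by means of Guliyev's transforms \cite{Gul19}, and deduced estimates for finite noisy data. Uniform stability has since been studied on graphs \cite{CB26, Kuz26}, for higher orders \cite{Bond26}, and on $L_1$-bounded sets of potentials \cite{ZQC26}. For finite data, see also \cite{MW05}. In this theory, the two problems being compared have the same leading spectral asymptotics, and the constants depend on a priori constraints. In \cite{Bond25}, these are an upper bound for a Sobolev norm, lower bounds for the eigenvalue gaps and the norming constants, and the degrees of the rational functions. Finding the sets on which the estimates are uniform is singled out there as the main difficulty.

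We show that, in suitable metrics, the estimate is uniform on the whole space. Let $M$ be the mass function of a string, $I(x) = \int_0^x M$, and let $\mu_1 < \mu_2 < \dots$ be the union of its two spectra, $\mu_0 = 0$. Our main result states that any two strings of length one and of mass at most one satisfy
\begin{equation} \label{intro}
\max_{0 \le x \le 1} |I(x) - \tilde I(x)| \le C \sum_{n=1}^{\infty} \frac{1}{n^2} \min \left\{ 1, \, \max_{k \le n} \left| \log \frac{\tilde \mu_k - \tilde \mu_{k-1}}{\mu_k - \mu_{k-1}} \right| \right\},
\end{equation}
where $C$ is an absolute constant. The right-hand side is always finite, and it tends to zero as soon as each eigenvalue converges. Thus \eqref{intro} is a Lipschitz form of the Borg-Krein theorem. We are not aware of an earlier Lipschitz or H\"older estimate valid for all strings. The use of gaps is essential: we prove that relative errors of the eigenvalues themselves give no H\"older estimate.

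The norm in \eqref{intro} is weak, as it must be when arbitrary measures are allowed, and \eqref{intro} does not imply the Sobolev estimates of \cite{SS10, Bond25}. For the problems of \cite{Bond25}, we complement it by an inequality in the $L_1$-norm of the antiderivative of the potential, again without any constraints.

Our method is to join the two sets of data by a path and to estimate the velocity of the string. As in \cite{PT87}, the velocity is expressed through products of solutions and their $\la$-derivatives. The difficulty is that, for a general string, these derivatives can be exponentially large. We eliminate them by using orthogonality at the zeros of the solutions, which leaves only divided differences of the displacement of the eigenvalues. The remaining measure has bounded variation on every interval $[r, 4r]$, uniformly over all strings.

The paper is arranged as follows. Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:main} states the results. In Section~\ref{sec:aux}, we prove the basic estimates for strings with finitely many masses. Section~\ref{sec:def} treats deformations of spectral data. The main theorems are proved in Section~\ref{sec:proofs}.

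\section{Preliminaries} \label{sec:prelim}

The letters $C$ and $c$ denote positive absolute constants. A tilde marks the objects related to the second of two problems. A prime on a solution is the derivative in $x$, and a dot is the derivative in the deformation parameter $t$.

\subsection{Strings}

A string is a length $0 < L \le \infty$ together with a non-zero measure $\om \ge 0$ on $[0, L)$ that is finite on compact subsets. Put $M(x) := \om([0,x])$ for $0 \le x < L$, $M(x) := 0$ for $x < 0$, $M(x) := \infty$ for $x \ge L$, and
$$
I(x) := \int_0^x M(y)\, dy.
$$
Up to sign and a constant, $I$ is the deflection of the string under its own weight. Let $\vv(x,\la)$ solve \eqref{eqv} with $\vv(0,\la) = 1$, $\vv'(0-,\la) = 0$. The Weyl function is $h(\la) := \int_0^L \vv^{-2}(x,\la)\, dx$, $\la < 0$.

\begin{prop}[see \cite{KK74, KW82, Kas75}] \label{prop:Krein}
(i) The formula
\begin{equation} \label{weyl}
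h(\la) = a + \int_{[0,\infty)} \frac{d\rho(s)}{s - \la}
\end{equation}
gives a bijection between strings and pairs $(a, \rho)$, where $a \ge 0$ and $\rho \ge 0$ is a non-zero measure with $\int (1+s)^{-1} d\rho < \infty$. Moreover, $a = \inf \supp \om$ and $L = a + \int s^{-1} d\rho$.

(ii) If $h_k \to h$ pointwise on $(-\infty, 0)$, then $M_k \to M$ at the continuity points of $M$. In particular, $I_k(x) \to I(x)$ for $x < L$.

(iii) The spectral measure $\rho$ consists of $N$ atoms in $(0,\infty)$ if and only if $L < \infty$ and $\om$ consists of $N$ atoms. Their masses and positions depend smoothly on $(a,\rho)$, by Stieltjes' formulas.
\end{prop}

Denote by $\mathcal M$ the class of strings with $L = 1$ and $\om([0,1)) \le 1$. Every string of finite length and mass is reduced to this class by scaling. For $\om \in \mathcal M$, let $\la_n = \mu_{2n-1}$ be the eigenvalues under the conditions $y'(0-) = y(1) = 0$, and let $\mu_{2n}$ be those under the conditions $y(0) = y(1) = 0$. The sequence $0 < \mu_1 < \mu_2 < \dots$ may be finite. Define the norming constants $\ga_n := \int \vv^2(x,\la_n)\, d\om$ and the weights $w_n := \ga_n^{-1}$. The following relations are classical (see \cite{KK74}):
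\begin{equation} \label{class}
\rho = \sum_n w_n \de_{\la_n}, \qquad h(\la) = \prod_j \Bigl( 1 - \frac{\la}{\mu_j} \Bigr)^{(-1)^j}, \qquad I(1) = \sum_n \frac{1}{\la_n}.
\end{equation}
We also need Krein's inequality
\begin{equation} \label{lower}
\mu_j \ge j^2, \quad \text{and hence} \quad \la_n \ge n^2.
\end{equation}
To see it, let $l_i$ and $m_i$ be the lengths and the masses of the nodal intervals of an eigenfunction for $\mu_j$. Lyapunov's inequality gives $\mu_j l_i m_i \ge 4$, with $1$ in place of $4$ for an interval with a free end. Thus $j \le \sqrt{\mu_j} \sum \sqrt{l_i m_i} \le \sqrt{\mu_j}$.

\subsection{Eigenparameter-dependent boundary conditions} \label{sec:eig}

Following \cite{Gul19, Bond25}, denote by $\mathcal L(\sigma, f, F)$ the problem
$$
-y'' + \sigma' y = \la y \ \ \text{on } (0,\pi), \qquad y^{[1]}(0) = -f(\la) y(0), \qquad y^{[1]}(\pi) = F(\la) y(\pi).
$$
Here $\sigma \in L_2[0,\pi]$ is real, $y^{[1]} := y' - \sigma y$, and $f$, $F$ are rational Herglotz-Nevanlinna functions:
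$$
f(\la) = b_0 \la + b + \sum_{j=1}^d \frac{b_j}{s_j - \la}, \qquad b_0 \ge 0, \quad b \in \mathbb R, \quad b_j > 0, \quad s_1 < \dots < s_d.
$$
The index $\ind f$ equals $2d+1$ if $b_0 > 0$ and $2d$ if $b_0 = 0$. The Dirichlet condition $f = \infty$ has index $-1$.

For this problem, $\vv$ denotes the solution that satisfies the left boundary condition and has $\vv(0,\la) = \prod (s_j - \la)$, divided by $b_0$ if $b_0 > 0$. For $f = \infty$, we take $\vv^{[1]}(0,\la) = 1$. The eigenvalues are $\la_1 < \la_2 < \dots$, and
$$
\ga_n := \int_0^{\pi} \vv^2(x,\la_n)\, dx + f'(\la_n) \vv^2(0,\la_n) + F'(\la_n) \vv^2(\pi,\la_n),
$$
with the usual interpretation of the boundary terms at poles. Again, $w_n := \ga_n^{-1}$ and $\rho := \sum w_n \de_{\la_n}$. Put $[y,z] := y z^{[1]} - y^{[1]} z$. Let $\chi(x,\la)$ be the solution that satisfies the right boundary condition and has $[\chi, \vv] = 1$.

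\begin{prop}[see \cite{Gul19}] \label{prop:Gul}
(i) If finitely many $\la_n$ and $\ga_n$ are changed, keeping $\la_n < \la_{n+1}$ and $\ga_n > 0$, then the new numbers are the data of a problem with the same indices. Its function $\sigma$ is unique up to a constant.

(ii) The function $\chi$ has simple poles $\la_n$ with residues $-w_n \vv(x,\la_n)$.

(iii) Fix $x$ and put $E := |\la|^{(\ind f)/2} \exp(x |\mathrm{Im} \sqrt{\la}|)$. Then $\vv = O(E)$ and $\vv^{[1]} = O(|\la|^{1/2} E)$ as $\la \to \infty$. On the circles $|\la| = (k + \frac14)^2$, $k \to \infty$, we have $\chi = O(|\la|^{-1/2} E^{-1})$ and $\chi^{[1]} = O(E^{-1})$. For two problems with the same indices, the differences of these functions obey the same estimates with $o$ in place of $O$.
\end{prop}

Part (iii) restates the standard asymptotics of solutions, whose leading terms depend only on the indices.

\begin{remark} \label{rem:red}
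Let $f \ne \infty$ and shift $\la$ so that $\la_1 > 0$. Then $y_0 := \vv(\cdot, 0)$ is positive. The substitution $y = y_0 z$, $d\xi = y_0^{-2} dx$ gives equation \eqref{eqv} for $z(\xi)$ with $d\om = y_0^2\, dx$. By Stieltjes' continued fraction, each boundary condition becomes a finite chain of point masses, which is free at the left end and fixed at the right end. So $\mathcal L(\sigma,f,F)$ is a string of finite length and mass with the same $\{\la_n, \ga_n\}$. Our theorems on strings apply to such problems even when their indices differ.
\end{remark}

\section{Main results} \label{sec:main}

We study the following two problems for $\om \in \mathcal M$.

\begin{ip} \label{ip:1}
Given the two spectra $\{ \mu_j \}$, find $\om$.
\end{ip}

\begin{ip} \label{ip:2}
Given $\{ \la_n, \ga_n \}$, find $\om$.
\end{ip}

Put $\mu_0 = \la_0 = 0$. For Inverse Problems~\ref{ip:1} and~\ref{ip:2}, respectively, define the errors
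\begin{equation} \label{defd}
d_k := \left| \log \frac{\tilde \mu_k - \tilde \mu_{k-1}}{\mu_k - \mu_{k-1}} \right|, \qquad
d_k := \left| \log \frac{\tilde \la_k - \tilde \la_{k-1}}{\la_k - \la_{k-1}} \right| + \frac1k \left| \log \frac{\tilde \ga_k}{\ga_k} \right|.
\end{equation}
Set $d_k := \infty$ if just one of the two sequences has a $k$-th term, and $d_k := 0$ if neither has. In both cases, introduce the metric
$$
\varrho := \sum_{n=1}^{\infty} \frac{\eps_n}{n^2}, \qquad \eps_n := \min \bigl\{ 1, \, \max_{k \le n} d_k \bigr\}.
$$

\begin{thm}[Global Lipschitz stability] \label{thm:main}
For each of Inverse Problems~\ref{ip:1} and~\ref{ip:2} and for all $\om, \tilde \om \in \mathcal M$,
$$
\| I - \tilde I \|_{C[0,1]} \le C \varrho.
$$
\end{thm}

The next theorem concerns the mass function itself. Note that $\| M - \tilde M \|_{L_1[0,1]}$ is the Wasserstein distance $W_1$ between $\om$ and $\tilde \om$, after both are completed to probability measures by atoms at $x = 1$.

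\begin{thm}[Wasserstein stability and finite data] \label{thm:W}
Let $\om, \tilde \om \in \mathcal M$, $0 < \eps \le 1$, and $1 \le m \le \infty$. Suppose that $d_k \le \eps$ for all $k \le m$, for either of the two problems. Then
$$
\| I - \tilde I \|_{C[0,1]} \le C \Bigl( \eps + \frac1m \Bigr), \qquad
\| M - \tilde M \|_{L_1[0,1]} \le C \Bigl( \eps \log \frac{2}{\eps} + \frac{1}{\sqrt m} \Bigr).
$$
\end{thm}

We now drop the normalization. The length and the mass may be infinite, and the spectrum may be of any type.

\begin{thm}[Arbitrary strings] \label{thm:gen}
Consider two strings with $a = \tilde a = 0$, and let $\eps > 0$. Suppose that a map $T \colon [0,\infty) \to [0,\infty)$ with $T(0) = 0$ satisfies
$$
e^{-\eps} \le \frac{T(\la) - T(s)}{\la - s} \le e^{\eps}, \qquad e^{-\eps} \rho(B) \le \tilde \rho(T(B)) \le e^{\eps} \rho(B)
$$
for all $\la \ne s$ and all Borel sets $B$. Then
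$$
I(e^{-C\eps} x) \le \tilde I(x) \le I(e^{C\eps} x), \quad x \ge 0.
$$
\end{thm}

The classical two-sided bounds for $h$ in terms of $I$ (see \cite{KK74, KW82}) give such a comparison with a factor that stays away from $1$ as $\eps \to 0$. Theorem~\ref{thm:gen} gives the factor $1 + O(\eps)$.

For the problems of Section~\ref{sec:eig}, we have the following inequality in a strong norm.

\begin{thm}[Eigenparameter-dependent boundary conditions] \label{thm:sigma}
Let $\mathcal L(\sigma,f,F)$ and $\mathcal L(\tilde\sigma,\tilde f,\tilde F)$ have the same indices, and let their data $\{\la_n,\ga_n\}$ differ in finitely many terms. Then
\begin{equation} \label{L1}
\min_{b \in \mathbb R} \| \sigma - \tilde\sigma - b \|_{L_1[0,\pi]} \le 2 \sum_{n \ge 1} \left| \log \frac{\tilde\ga_n}{\ga_n} \right| + 4 \sum_{1 \le j < n} \left| \log \frac{\tilde\la_n - \tilde\la_j}{\la_n - \la_j} \right|.
\end{equation}
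\end{thm}

In particular, \eqref{L1} bounds the distance between the reconstructions from exact and from noisy finite data that are considered in \cite{Bond25}. It holds for all $\sigma \in L_2[0,\pi]$, all indices, and errors of any size.

\begin{thm}[Sharpness] \label{thm:sharp}
(i) For Inverse Problem~\ref{ip:1}, the weights $n^{-2}$ in Theorem~\ref{thm:main} cannot be replaced by $o(n^{-2})$.

(ii) For Inverse Problem~\ref{ip:2} and $m = \infty$, the order $\eps \log(2/\eps)$ in Theorem~\ref{thm:W} cannot be improved.

(iii) For every $N \ge 1$, there exist $\om, \tilde\om \in \mathcal M$ with the same number of eigenvalues such that
$$
\max_j | \log (\tilde\mu_j / \mu_j) | \le 3^{1-N}, \qquad \| I - \tilde I \|_{C[0,1]} \ge c N^{-2}.
$$
\end{thm}

We do not know whether the logarithm in Theorem~\ref{thm:W} is also necessary for Inverse Problem~\ref{ip:1}.

\section{Auxiliary lemmas} \label{sec:aux}

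In this section, $\rho = \sum_{n=1}^N w_n \de_{\la_n}$, where $0 < \la_1 < \dots < \la_N$ and $w_n > 0$. We translate the corresponding string so that its right end is at $x = 1$, and we continue it to the left without mass. Its function $I$ on $(-\infty, 1]$ depends only on $\rho$ and is denoted by $I_{\rho}$. For strings of length one, $I_\rho = I$.

Let the masses $m_k$ be located at $x_1 < \dots < x_N < x_{N+1} := 1$. The polynomial $p_k(\la) := \vv(x_k,\la)$ has degree $k-1$, and $p_k(0) = 1$. Completeness of the eigenfunctions means that $\{\sqrt{m_k}\, p_k\}_{k \le N}$ is orthonormal in $L_2(\rho)$, while $p_{N+1}$ vanishes on $\supp\rho$. Fix $x \in (x_k, x_{k+1})$, omit it from the notation, and put
$$
G(\la) := -\frac{\vv'(x,\la)}{\la} = \sum_{j \le k} m_j p_j(\la), \qquad d\nu := \vv\, G\, d\rho.
$$
Since $\vv$ is a convex combination of $p_k$ and $p_{k+1}$, for polynomials $p$ we have
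\begin{equation} \label{orth}
\int G p\, d\rho = p(0) \quad (\deg p \le k-1), \qquad \int \vv p\, d\rho = 0 \quad (\deg p \le k-2).
\end{equation}
The zeros of $\vv$ and of $G$ are the positive eigenvalues of the string cut at $x$, with a fixed and a free right end, respectively. By the minimax principle and interlacing,
\begin{equation} \label{zeros}
\text{the $j$-th zero of $G$} \ > \ \text{the $j$-th zero of $\vv$} \ \ge \ \la_j.
\end{equation}
The $j$-th zero of $p_k$ is also at least $\la_j$. Denoting by $Z$ the set of zeros of $\vv G$, we have
\begin{equation} \label{prod}
\vv(\la) G(\la) = M(x) \prod_{z \in Z} (1 - \la/z).
\end{equation}

Let $\chi$ be the solution of \eqref{eqv} with $\chi(1,\la) = 0$ and $\vv'\chi - \vv\chi' = 1$. At the point $x$, both $\chi$ and $\chi'$ are polynomials of degree $N-k$ divided by $p_{N+1}$. Together with the Lagrange identity, this gives
\begin{equation} \label{chi}
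\Res_{\la = \la_n} \chi = -w_n \vv(\la_n), \qquad \Res_{\la = \la_n} \chi' = -w_n \vv'(\la_n), \qquad \chi, \chi' = O(\la^{-k}), \quad \la \to \infty.
\end{equation}

\begin{lem} \label{lem:nu}
For all $z, r > 0$,
$$
0 \le z \int \frac{d\nu(\la)}{\la + z} \le 1, \qquad |\nu|([r,4r]) \le 2.
$$
\end{lem}

\begin{proof}
At $\la = -z$, the numbers $\vv$, $\vv'$, $\chi$, $-\chi'$ are positive. Expand $\vv\chi$, $-G\chi'$, and $G\chi$ in partial fractions by \eqref{chi}. The first function has a non-negative limit at infinity, and the other two vanish there. Hence
\begin{equation} \label{green}
(\vv\chi)(-z) \ge \int \frac{\vv^2 d\rho}{\la + z}, \qquad
-(\vv'\chi')(-z) = z\int \frac{\la G^2 d\rho}{\la + z}, \qquad
(\vv'\chi)(-z) = z\int \frac{d\nu}{\la + z}.
\end{equation}
The positive numbers $\vv'\chi$ and $-\vv\chi'$ have sum $1$, which proves the first claim. By the Cauchy-Schwarz inequality,
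$$
\int \frac{\sqrt{\la z}}{\la + z}\, d|\nu| \le \sqrt{(\vv'\chi)(-\vv\chi')} \le \frac12.
$$
For $z = 2r$, the integrand is at least $\sqrt2/3$ on $[r,4r]$. This proves the second claim.
\end{proof}

Below, $\eta \ge 0$ is a bounded non-decreasing function on $(0,\infty)$, and
\begin{equation} \label{norm}
\| \eta \| := \int_1^{\infty} \eta(\la) \la^{-3/2}\, d\la \ \ge \ \sum_{i \ge 1} 2^{-i} \eta(4^i).
\end{equation}
The velocity of the eigenvalues will be a Lipschitz function $V$ on $[0,\infty)$ such that
\begin{equation} \label{condV}
V(0) = 0, \qquad |V'| \le \eta \quad \text{a.e.}
\end{equation}
Put $v(\la) := V(\la)/\la$ and $D(\la,z) := \dfrac{v(\la) - v(z)}{\la - z}$, with $D(z,z) := 0$. Then $|v| \le \eta$, the function $D$ is symmetric, and
\begin{equation} \label{D}
D(\la,z) = \frac1z \left( \frac{V(z) - V(\la)}{z - \la} - v(\la) \right) \ \ (\la \ne z), \qquad
|D(\la,z)| \le \frac{2\eta(\max\{\la,z\})}{\max\{\la,z\}}.
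\end{equation}

\begin{lem} \label{lem:key}
Suppose that $|\nu|((0,1)) \le 4$ and that the $j$-th zero of $\vv$ is at least $j^2$ for every $j$. Then, under \eqref{condV},
$$
\int \frac{\eta(\la)\, d|\nu|}{\sqrt{1 + \la}} \le C \|\eta\|, \qquad
\left| \int v\, \partial_{\la} (\vv G)\, d\rho \right| \le C \| \eta \|.
$$
\end{lem}

\begin{proof}
The first estimate follows from Lemma~\ref{lem:nu} and \eqref{norm} by splitting $[1,\infty)$ into the intervals $[4^{i-1}, 4^i)$. By \eqref{zeros}, $Z \subset [1,\infty)$, and at most $2^{i+1}$ points of $Z$ lie below $4^i$. Moreover,
\begin{equation} \label{sums}
\sum_{z \in Z} \frac{\eta(z)}{z} \le 8 \|\eta\|, \qquad \sum_{z \in Z} \frac{1}{\la + z} \le \sum_{j \ge 1} \frac{2}{\la + j^2} \le \frac{C}{\sqrt{1+\la}}.
\end{equation}

The derivative $\partial_\la(\vv G)$ is the sum of the polynomials $\vv G/(\la - z)$ over $z \in Z$. By \eqref{orth}, the integral $c_z$ of such a polynomial against $\rho$ equals $0$ if $G(z) = 0$, and it equals $-1/z$ if $\vv(z) = 0$. Put $R(\la,z) := D(\la,z) - v(z)/(\la+z)$. Then
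\begin{equation} \label{split}
\int v\, \frac{\vv G}{\la - z}\, d\rho = v(z) c_z + v(z) \int \frac{d\nu}{\la + z} + \int R(\la,z)\, d\nu(\la).
\end{equation}
This remains true when $z$ is an atom of $\rho$, since $\nu(\{z\}) = 0$. By Lemma~\ref{lem:nu}, each of the first two terms is at most $\eta(z)/z$ in modulus. We claim that
$$
|R(\la,z)| \le \frac{6\eta(\la)}{\la + z} + \frac{6 \eta(z) \la}{z^2}\, \mathbf 1_{\{\la \le z\}}.
$$
For $\la \ge z/2$, this follows from \eqref{D}. For $\la < z/2$, it follows from the identity
$$
R(\la,z) = \frac{2\la v(z)}{z^2 - \la^2} - \frac{v(\la)}{z - \la}.
$$
Lemma~\ref{lem:nu} also gives $\int_{(0,z]} \la\, d|\nu| \le 3z$. Therefore \eqref{split} is at most
$$
C \frac{\eta(z)}{z} + 6 \int \frac{\eta(\la)}{\la + z}\, d|\nu|
$$
in modulus. It remains to sum over $z \in Z$ and to apply \eqref{sums} and the first estimate.
\end{proof}

\section{Deformations of spectral data} \label{sec:def}

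We keep the notation of Section~\ref{sec:aux}. Put $\Phi(x,\la) := \vv G/\la$, so that $\Phi = 0$ for $x < x_1$. For a function $u$ on $\supp \rho$, define
\begin{equation} \label{defA}
A[u,V](x) := \int \bigl( u \Phi + V \partial_{\la} \Phi \bigr)\, d\rho = \int \frac{u - v}{\la}\, d\nu + \int v\, \partial_{\la}(\vv G)\, d\rho.
\end{equation}

\begin{lem} \label{lem:var}
Let the $N$ atoms of $\rho$ depend smoothly on $t$, with $\dot\la_n = V(\la_n)$ and $\dot w_n = u(\la_n) w_n$. Then $\dot I_{\rho}(x) = A[u,V](x)$ at every point $x < 1$ that carries no mass.
\end{lem}

\begin{proof}
For $x < x_1$, both sides vanish. Otherwise, consider the rational function $H(\la) := \vv \dot\chi' - \chi \dot\vv'$. By \eqref{chi}, it is bounded at infinity, and $\chi - h\vv$, $\chi' - h\vv'$ are polynomials, where we take $h = \sum w_n/(\la_n - \la)$. Consequently, $H - \vv\vv'\dot h$ is a polynomial. As $\la \to 0$,
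$$
\vv = 1 + O(\la), \qquad \vv' = -\la M(x) + O(\la^2), \qquad \chi = 1 - x + O(\la),
$$
$$
\chi' = -1 - \la \sum_{x_j < x} m_j (1 - x_j) + O(\la^2).
$$
Since $I_\rho(x) = \sum_{x_j < x} m_j (x - x_j)$, we get $H = -\la \dot I_\rho(x) + O(\la^2)$. The residues of $H/\la^2$ add up to zero, so
$$
\dot I_\rho(x) = -\sum_n \Res_{\la = \la_n} \Phi\, \dot h = \sum_n \bigl( \dot w_n \Phi(x,\la_n) + w_n \dot\la_n\, \partial_\la \Phi(x,\la_n) \bigr). \qedhere
$$
\end{proof}

For a.e.\ $x$, the point $x$ carries a mass only for a null set of $t$. Hence the formula of Lemma~\ref{lem:var} can be integrated in $t$ for a.e.\ $x$. The resulting uniform estimates extend to all $x \le 1$ by continuity.

\begin{lem} \label{lem:A}
Suppose that $\la_n \ge n^2$, that \eqref{condV} holds, and that $|u(\la)| \le \sqrt{\la}\, \eta(\la)$ on $\supp\rho$.

(i) There holds $|A[u,V]| \le C \|\eta\|$.

(ii) If $\eta \equiv \eps$ and $K \ge 1$, then $A[u,V] = A_1 + A_2$ on $(-\infty,1)$, where
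$$
\Var A_1 \le C \eps \log 2K, \qquad |A_2| \le C\eps/K.
$$
\end{lem}

\begin{proof}
Part (i) follows from \eqref{zeros}, \eqref{defA}, and Lemma~\ref{lem:key}, because $\supp\rho \subset [1,\infty)$.

For (ii), put $V_1(\la) := V(\min\{\la,K^2\})$, $u_1 := u \mathbf 1_{\{\la \le K^2\}}$, and $A_1 := A[u_1,V_1]$. Part (i) with $\eta = \eps \mathbf 1_{\{\la > K^2\}}$ gives the bound for $A_2$. Let $v_1$ and $D_1$ correspond to $V_1$. By \eqref{D}, for $\la \ge n^2$ and $z \ge j^2$,
$$
|D_1(\la,z)| \le \kappa_{nj} := \frac{2\eps}{\max\{n,j\}^2} \min\Bigl\{ 1, \frac{K^2}{\min\{n,j\}^2} \Bigr\}, \qquad \sum_{n,j \ge 1} \kappa_{nj} \le C\eps \log 2K.
$$
As a function of $x$,
\begin{equation} \label{dPhi}
\Phi \ \text{has the slope $-G^2$ between the masses and the jump $m_k p_k^2/\la$ at $x_k$.}
\end{equation}
By \eqref{orth}, $\int \la G^2 (\la - z)^{-1} d\rho = 0$ if $G(z) = 0$. Similarly, $\int p_k^2 (\la - z)^{-1} d\rho = 0$ if $p_k(z) = 0$. Therefore
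\begin{align*}
\int V_1\, \partial_\la (G^2)\, d\rho & = 2 \sum_{G(z) = 0} \int D_1(\la,z)\, \la G^2 d\rho, \\
\int v_1\, \partial_\la (p_k^2)\, d\rho & = 2 \sum_{p_k(z) = 0} \int D_1(\la,z)\, p_k^2\, d\rho.
\end{align*}
Finally, $w_n \la_n \int G^2(x,\la_n)\, dx = w_n \sum_k m_k p_k^2(\la_n) = 1$. Integrating the moduli of the slopes of $A_1$ and summing the moduli of its jumps, we obtain
$$
\Var A_1 \le \sum_n \frac{2|u_1(\la_n)| + |v_1(\la_n)|}{\la_n} + 4 \sum_{n,j} \kappa_{nj} \le 2\eps \sum_{n \le K} \frac1n + C\eps\log 2K. \qedhere
$$
\end{proof}

The next lemma allows us to discard the high frequencies.

\begin{lem} \label{lem:cut}
Let $\om \in \mathcal M$ have the spectral measure $\sum w_n \de_{\la_n}$, and let $m \ge 1$. Let $\hat\rho = \sum \hat w_n \de_{\la_n} \ne 0$ have finitely many atoms, with $0 \le \hat w_n \le \la_n$ and
$$
|\log (\hat w_n / w_n)| \le 2\sqrt{\la_n}/m \quad \text{whenever} \quad \la_n \le m^2/2.
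$$
Then $|I - I_{\hat\rho}| \le C/m$ on $(-\infty,1]$.
\end{lem}

\begin{proof}
First let $x \le 1 - 1/m$. Denote by $\rho$ the sum of the first $N$ atoms of the spectral measure, where $N \ge m$ is so large that $\supp\hat\rho \subset \supp\rho$. If there are fewer atoms, take all of them. By Proposition~\ref{prop:Krein}, $I_\rho(x) \to I(x)$ as $N \to \infty$. So it suffices to compare $I_\rho$ with $I_{\hat\rho}$. Put
$$
S := \{ n \le N \colon \la_n > m^2/2 \}, \qquad \tau := \sum_{n \in S} \la_n^{-1} e^{-2\pi\sqrt{\la_n}}\, \de_{\la_n}.
$$
Any string whose spectrum is a finite part of $\{\la_n\}$ has $I(1) \le 2$ by \eqref{class} and \eqref{lower}, and so $M(x) \le 2m$. For such a string, \eqref{zeros} and \eqref{prod} give
$$
|\vv G(\la)| \le 2m \prod_{j \ge 1} (1 + \la/j^2)^2 \le 2m\, e^{2\pi\sqrt{\la}}, \quad \la > 0.
$$
By Lemma~\ref{lem:var}, along each of the paths $\rho + t\tau$ and $\hat\rho + t\tau$, $0 < t \le 1$, we have $|\dot I(x)| \le 2m \sum_{S} \la_n^{-2} \le C/m^2$. Letting $t \to 0$ by Proposition~\ref{prop:Krein}, we see that adding $\tau$ changes $I_\rho(x)$ and $I_{\hat\rho}(x)$ by at most $C/m^2$.

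The measures $\rho + \tau$ and $\hat\rho + \tau$ have the same atoms. We have $w_n \le \la_n$, since $L = 1$. Hence, for $n \in S$, the logarithm of the ratio of their weights is at most $C\sqrt{\la_n}$ in modulus. Interpolate the logarithms of the weights linearly, and apply Lemmas~\ref{lem:var} and~\ref{lem:A}(i) with $V = 0$ and $\eta = 2/m + C\mathbf 1_{\{\la > m^2/2\}}$. As $\|\eta\| \le C/m$, the claim follows for $x \le 1 - 1/m$.

At $x = 1$, the difference equals $\sum_{\hat w_n = 0} \la_n^{-1} \le C/m$. On $[1 - 1/m, 1]$, the function $I_{\hat\rho}$ is monotone, and $I$ varies by at most $1/m$. This completes the proof.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d_1 > 1$, the claim is trivial, since $0 \le I, \tilde I \le 1$. Otherwise, let $m \ge 1$ be any integer such that $d_k \le 1$ for $k \le m$. We will prove that
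\begin{equation} \label{goal}
\| I - \tilde I \|_{C[0,1]} \le C (\varrho + 1/m).
\end{equation}
This is sufficient. Indeed, either $m$ can be taken arbitrarily large, or the largest such $m$ satisfies $\varrho \ge \sum_{n > m} n^{-2} \ge 1/(m+1)$. Put $\eta(\la) := 2\eps_{\lceil \sqrt\la\, \rceil}$. Then
$$
\|\eta\| = 4 \sum_{n \ge 2} \frac{\eps_n}{n(n-1)} \le 8\varrho.
$$
If the data have fewer than $m$ terms, the two sequences have the same length, and the truncations below change nothing.

\smallskip

\underline{Inverse Problem~\ref{ip:2}}. Replace each spectral measure by its first $m$ atoms. By Lemma~\ref{lem:cut}, this changes $I$ and $\tilde I$ by at most $C/m$. Join the truncated data by the path
$$
\la_n(t) := (1-t)\la_n + t\tilde\la_n \ge n^2, \qquad w_n(t) := w_n^{1-t} \tilde w_n^t, \qquad 0 \le t \le 1.
$$
For fixed $t$, let $V$ be the piecewise linear function with the values $\dot\la_n$ at the nodes $\la_n(t)$, $n \ge 0$, which is constant after the last node. On the $k$-th gap, $|V'| \le e^{d_k} - 1 \le 2\eps_k$. A point $\la$ of this gap satisfies $\la > (k-1)^2$, that is, $k \le \lceil \sqrt\la\, \rceil$. So \eqref{condV} holds. Furthermore,
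$$
|\dot w_n / w_n| \le n\eps_n \le \sqrt{\la_n(t)}\, \eta(\la_n(t)).
$$
Lemmas~\ref{lem:var} and~\ref{lem:A}(i) now give \eqref{goal}.

\smallskip

\underline{Inverse Problem~\ref{ip:1}}. Replace $h$ by the product $\hat h$ of its first $m$ factors in \eqref{class}. Since its zeros and poles interlace and $\hat h(0) = 1$, it is the Weyl function of a string of length one. In particular, its weights satisfy $\hat w_n \le \la_n$. If $\la_n \le m^2/2$, then $2n - 1 \le m$ by \eqref{lower}, and the alternating series estimate gives
$$
\Bigl| \log \frac{w_n}{\hat w_n} \Bigr| = \Bigl| \sum_{j > m} (-1)^j \log \Bigl( 1 - \frac{\la_n}{\mu_j} \Bigr) \Bigr| \le \frac{2\la_n}{m^2} \le \frac{2\sqrt{\la_n}}{m}.
$$
By Lemma~\ref{lem:cut}, the truncation changes $I$ by at most $C/m$. The same holds for $\tilde I$.

Join the truncated products by the path $\mu_j(t) := (1-t)\mu_j + t\tilde\mu_j \ge j^2$. Define $V$ as above, with the nodes $\mu_j(t)$. Then \eqref{condV} holds again. It remains to estimate $u$. We omit $t$ and write $\la = \la_n$. Differentiating the formula $w_n = \la \prod_{j \ne 2n-1} |1 - \la/\mu_j|^{(-1)^j}$ and using \eqref{D}, we get
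$$
u(\la) = v(\la) + \la \sum_{j \ne 2n-1} (-1)^j D(\la,\mu_j).
$$
There are at most $\sqrt{2\la}$ indices with $\mu_j \le 2\la$, and for them $\la |D(\la,\mu_j)| \le 2\eta(2\la)$. The rest of the alternating sum is bounded by the variation of $D(\la,\cdot)$ on $[2\la,\infty)$, because $D(\la,s) \to 0$ as $s \to \infty$. For a.e.\ $s \ge 2\la$,
$$
|\partial_s D(\la,s)| \le \frac{|v'(s)| + |D(\la,s)|}{s - \la} \le \frac{8\eta(s)}{s^2}.
$$
Define the non-decreasing function $\eta^*(\la) := \int_1^{\infty} \eta(\la s) s^{-2} ds$. We have $\eta^* \ge \eta$ and $2\eta^*(\la) \ge \eta(2\la)$. By Fubini's theorem, $\|\eta^*\| \le 2\|\eta\|$. Since $\la \ge 1$, the above bounds give $|u(\la)| \le C\sqrt\la\, \eta^*(\la)$. Applying Lemmas~\ref{lem:var} and~\ref{lem:A}(i) with $C\eta^*$ in place of $\eta$, we arrive at \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The first estimate follows from Theorem~\ref{thm:main}. For the second one, it suffices to consider finite $m$. Use the truncations and the paths of the previous proof. The hypotheses of Lemma~\ref{lem:A} now hold with $\eta \equiv C\eps$. Apply part (ii) with $K = 1/\eps$, integrate in $t$, and add the truncation errors. We get $I - \tilde I = B_1 + B_2$ a.e.\ on $(-\infty,1)$, where, for all $r > 0$,
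$$
\int_0^1 |B_1(x) - B_1(x-r)|\, dx \le C r \eps \log\frac2\eps, \qquad |B_2| \le C\Bigl(\eps^2 + \frac1m\Bigr).
$$
Since $M$ is monotone and $0 \le M \le 1$ on $(-\infty,1)$,
$$
\int_0^1 \Bigl| M(x) - \frac{I(x) - I(x-r)}{r} \Bigr|\, dx \le \int_0^1 \bigl( M(x) - M(x-r) \bigr)\, dx \le r.
$$
The same holds for $\tilde M$. Hence
$$
\| M - \tilde M \|_{L_1[0,1]} \le 2r + C\eps\log\frac2\eps + \frac Cr \Bigl( \eps^2 + \frac1m \Bigr).
$$
It remains to take $r = (\eps^2 + 1/m)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
First suppose that $\rho$ has finitely many atoms, all in $(0,\infty)$, and no other part. Join $\rho$ to $\tilde\rho$ by interpolating linearly the logarithms of the gaps $\la_n - \la_{n-1}$ and of the weights. With $V$ piecewise linear as before, we have $|V'| \le \eps$ and $|u| \le \eps$. This time we keep the first mass at the origin, so the right end moves:
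$$
\dot L = \int \frac{u - v}{\la}\, d\rho, \qquad |\dot L| \le 2\eps L.
$$
Since $I(x) = I_\rho(x - L + 1)$, Lemma~\ref{lem:var} gives, at a point $x \in (0,L)$ without mass,
$$
\dot I(x) = \int (u - v)\, \frac{\vv G - M(x)}{\la}\, d\rho + \int v\, \partial_\la (\vv G)\, d\rho.
$$
We claim that
\begin{equation} \label{HJ}
|\dot I(x)| \le C\eps\, x M(x) = C \eps\, x I'(x).
\end{equation}

The claim and the bounds on $V'$ and $u$ are invariant under rescaling of length and mass. So we may assume that $x = M(x) = 1$ at the given $t$. Then the string cut at $x$ belongs to $\mathcal M$, and the $j$-th zero of $\vv$ is at least $j^2$. By \eqref{zeros} and \eqref{prod},
$$
0 \le 1 - \vv G \le \min\{1, 4\la\}, \quad 0 \le \la \le 1.
$$
Next, $\vv(y,-1) \ge \max\{1,y\}$, whence $\int (1+\la)^{-1} d\rho = h(-1) \le 2$. It follows that $|\nu|((0,1)) \le \rho((0,1)) \le 4$, and Lemma~\ref{lem:key} bounds the second integral in $\dot I$ by $C\eps$. By Lemma~\ref{lem:nu}, the first one is at most
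$$
2\eps \Bigl( 4\rho((0,1)) + \int_{[1,\infty)} \frac{d|\nu| + d\rho}{\la} \Bigr) \le C\eps.
$$
This proves \eqref{HJ}, where we may take $C \ge 2$.

Let $x$ be less than the initial length. The point $e^{-C\eps t}x$ stays inside the moving string. For a.e.\ $x$, it meets the masses only for a null set of $t$. By \eqref{HJ}, the value of $I$ at this point does not increase with $t$. By continuity,
\begin{equation} \label{half}
\tilde I(e^{-C\eps}x) \le I(x)
\end{equation}
for $x \le L$. For $x > L$, the right-hand side is infinite.

In the general case, put $B_j := [\frac{j-1}{k}, \frac jk)$ and
$$
\rho_k := \sum_{j=1}^{k^2} \rho(B_j)\, \de_{j/k}, \qquad \tilde\rho_k := \sum_{j=1}^{k^2} \tilde\rho(T(B_j))\, \de_{T(j/k)}.
$$
These pairs satisfy the hypotheses. Their Weyl functions converge to $h$ and $\tilde h$ by dominated convergence. For $x < L$, we pass to the limit in \eqref{half}, using Proposition~\ref{prop:Krein}(ii) and, on the left, Fatou's lemma. The case $x = L$ follows by monotone convergence. Interchanging the two strings gives the other inequality.
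\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
We use the notation of Section~\ref{sec:eig}, often omitting $x$, and put
$$
K(\la,s) := \frac{[\vv(\la), \vv(s)]}{\la - s}, \qquad \text{so that} \quad \partial_x K(\la,s) = \vv(\la)\vv(s).
$$

\underline{Step 1} is the standard method of spectral mappings \cite{FY01}. The functions $P_1 := \tilde\chi\vv^{[1]} - \tilde\vv\chi^{[1]}$ and $P_2 := \tilde\vv\chi - \tilde\chi\vv$ satisfy $\tilde\vv = P_1\vv + P_2\vv^{[1]}$. By Proposition~\ref{prop:Gul}, their poles are among the finitely many atoms of $\tilde\rho - \rho$. Also, $P_1 \to 1$ and $P_2 \to 0$ on the circles of part (iii). Expanding $P_1$ and $P_2$ in partial fractions, we obtain
\begin{equation} \label{maineq}
\tilde\vv(\la) = \vv(\la) - \int K(\la,s)\, \tilde\vv(s)\, d(\tilde\rho - \rho)(s).
\end{equation}
Apply the operator $-\partial_x^2 + \sigma' - \la$ to \eqref{maineq}. This is legitimate, since all factors belong to $W_2^1[0,\pi]$. The result is $(\sigma - \tilde\sigma)'\vv(\la) = 2\vv(\la)\, \partial_x \int \vv\tilde\vv\, d(\tilde\rho - \rho)$. For large negative $\la$, the function $\vv(\la)$ has no zeros in $(0,\pi)$. Therefore, modulo constants,
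\begin{equation} \label{rec}
\tilde\sigma - \sigma = -2\int \vv\tilde\vv\, d(\tilde\rho - \rho).
\end{equation}

Now join the two sets of data by interpolating $\la_n$ and $\log w_n$ linearly. Proposition~\ref{prop:Gul}(i) gives a problem for each $t$. Apply \eqref{maineq} and \eqref{rec} to the problems at the times $t$ and $t + \theta$. Fix a disk containing all the moving eigenvalues in its interior. On bounded analytic functions in this disk, the functional $\tilde\rho - \rho$ has norm $O(\theta)$. So \eqref{maineq} gives $\tilde\vv = \vv + O(\theta)$ there, uniformly in $x$. By \eqref{rec}, $\sigma$ is differentiable in $t$ in $L_1[0,\pi]$ modulo constants, and
\begin{equation} \label{dots}
\dot\sigma = -2\, \partial_x \sum_n \Bigl( \dot w_n K(\la_n,\la_n) + w_n \dot\la_n \frac{d}{d\la} K(\la,\la) \Big|_{\la = \la_n} \Bigr).
\end{equation}

\underline{Step 2}. Put $k_{nj}(x) := \sqrt{w_n w_j}\, K(\la_n,\la_j)$. The matrix $(k_{nj}(x))$ is non-decreasing in $x$ as a quadratic form. At $x = 0$, we have $K(\la,s) = \vv(\la)\vv(s) \frac{f(\la) - f(s)}{\la - s}$, which is a non-negative kernel. The analogous kernel of $F$ shows that $(k_{nj}(\pi))$ does not exceed the identity matrix. For a Dirichlet condition, the corresponding kernel is zero. Consequently, the functions
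$$
k_{nn}(x) \quad \text{and} \quad g_{nj}(x) := k_{nn}k_{jj} - k_{nj}^2
$$
are non-decreasing and take values in $[0,1]$.

\underline{Step 3}. For $\la$ outside the spectrum, consider the meromorphic function
$$
S(s) := K(\la,\la)\, [\partial_s\vv(s), \chi(s)] - K(\la,s)\, \frac{[\vv(\la), \chi(s)]}{\la - s}.
$$
By Proposition~\ref{prop:Gul}(iii) and Cauchy's estimates, $S(s) = O(|s|^{-1/2})$ on the circles. Since $[\vv(s),\chi(s)] = -1$, we have $S(s) = K(\la,s)/(\la - s) + O(\la - s)$ near $s = \la$. The residues of $S(s)/(s - \la)$ add up to zero, that is,
$$
\frac12 \frac{d}{d\la} K(\la,\la) = \sum_j w_j\, \frac{K(\la,\la) K(\la_j,\la_j) - K(\la,\la_j)^2}{\la - \la_j}.
$$
Let $\la \to \la_n$ along the real line. The term with $j = n$ tends to zero, since its numerator has a double zero. The other terms are $O(j^{-2})$ uniformly, by Step~2. Substituting the limit into \eqref{dots} and symmetrizing, we get
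$$
\dot\sigma = -\partial_x \Bigl( 2\sum_n \frac{\dot w_n}{w_n}\, k_{nn} + 4 \sum_{j < n} \frac{\dot\la_n - \dot\la_j}{\la_n - \la_j}\, g_{nj} \Bigr).
$$
Each $k_{nn}$ and each $g_{nj}$ has variation at most $1$. Therefore
$$
\| \dot\sigma \|_{L_1[0,\pi]} \le 2\sum_n \Bigl| \frac{d}{dt} \log w_n \Bigr| + 4 \sum_{j<n} \Bigl| \frac{d}{dt} \log (\la_n - \la_j) \Bigr|.
$$
Every logarithm here is monotone in $t$, so integration over $[0,1]$ gives \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All three examples start from the string with $N$ masses $m_k = \frac{1}{2N}$ at the points $x_k = (k - \frac12)/N$. For this string,
$$
\mu_j = 8N^2 \sin^2 \frac{\pi j}{4N} \quad (1 \le j \le 2N), \qquad a = \frac{1}{2N}, \qquad \sum_n w_n = \frac{1}{m_1} = 2N.
$$

(i) Let $N \ge 2$ and $\tilde\mu_j := \mu_j + \eps \max\{\mu_j - \mu_N, 0\}$. For small $\eps$, these are the two spectra of a string of $\mathcal M$, by Proposition~\ref{prop:Krein}(iii). We have $\eps_n = 0$ for $n \le N$ and $\eps_n \le \eps$ for $n > N$. On the other hand, \eqref{class} gives $I(1) - \tilde I(1) \ge c\eps/N$. This proves (i).

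(ii) Put $\eps := 1/(10N^2)$. Keep the eigenvalues and the right end fixed, and let $w_n(t) := w_n e^{t\eps n}$, $0 \le t \le 1$. Then $d_k \le \eps$ for all $k$, and $0 \le u \le 1/(10N)$. Write $M_k := m_1 + \dots + m_k$. Comparing the jumps and the slopes in Lemma~\ref{lem:var} by means of \eqref{dPhi}, we find
$$
-\dot x_k = \int \frac{u p_k^2}{\la}\, d\rho \in \Bigl[ 0, \frac{1 - x_k}{10N} \Bigr], \qquad
-\dot M_k = \int u G^2 d\rho \in \Bigl[ 0, \frac{M_k}{10N} \Bigr].
$$
The upper bounds follow from \eqref{green} with $z \to 0$ and from \eqref{orth}. Thus each $x_k$ decreases by at most $\frac{1}{5N}$, and each $M_k$ decreases by at most $\frac{1}{20N}$. Hence the string stays in $\mathcal M$, $m_k(t) \le \frac1N$, and $\tilde M - M \ge \frac{1}{4N}$ on the disjoint intervals $(\tilde x_k, x_k)$. It follows that
$$
\| M - \tilde M \|_{L_1[0,1]} \ge \frac14 \int_0^1 \sum_k m_k |\dot x_k|\, dt = \frac{\eps}{4} \sum_{n \le N} \frac{n}{\la_n} \ge c\,\eps \log\frac2\eps.
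$$

(iii) Put $\Lambda := 32N^2$ and $p := \prod_{n \le N} (\Lambda/\la_n - 1)^{-1} \le 3^{-N}$. For $9 \le s \le 18$, consider the string of length one with the spectral measure $\rho + sp^2\de_\Lambda$. Its Weyl function is
$$
h_s(\la) = h(\la) + \frac{sp^2\la}{\Lambda(\Lambda - \la)},
$$
and its constant term in \eqref{weyl} is $a - sp^2/\Lambda \ge \frac{1}{4N}$.

By \eqref{orth} and Lagrange interpolation, the total mass of a string with finitely many masses equals $\sum_n w_n^{-1} \prod_{j \ne n} (1 - \la_n/\la_j)^{-2}$. In our case, it equals $M_* + 1/s$, where $M_* \le \frac12 \cdot \frac{16}{9}$ does not depend on $s$. So all these strings belong to $\mathcal M$.

Let $\om$ and $\tilde\om$ correspond to $s = 9$ and $s = 18$. Let $l$ be the distance from the last mass of $\om$ to the right end. The Rayleigh quotient of the hat function at this mass is at least $1/l$, so $l \ge 1/\Lambda$. Since $I(1) = \tilde I(1)$ and the total masses differ by $1/18$,
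$$
\tilde I(1-l) - I(1-l) \ge l/18 \ge cN^{-2}.
$$

The poles of $h_s$ do not depend on $s$. By \eqref{weyl}, every zero $\mu$ of $h_s$ satisfies $\mu \le \Lambda + 4N(2N+2) \le 2\Lambda$. Hence
$$
\partial_\la h_s(\mu) \ge \frac{2N}{4\Lambda^2} + \frac{sp^2}{(\Lambda - \mu)^2} \ge \frac{4p}{\Lambda|\Lambda - \mu|}, \qquad |\partial_s h_s(\mu)| = \frac{p^2\mu}{\Lambda|\Lambda - \mu|}.
$$
Therefore $|d\log\mu/ds| \le p/4$. Integration over $[9,18]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bond25} N.P. Bondarenko, Uniform stability for the inverse Sturm-Liouville problem with eigenparameter-dependent boundary conditions, arXiv preprint, February 2025.

\bibitem{Bond26} N.P. Bondarenko, Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{Borg46} G. Borg, Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

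\bibitem{CB26} E.E. Chitorkin, N.P. Bondarenko, Uniform stability of the inverse Sturm-Liouville problem on a star-shaped graph, arXiv:2601.10652.

\bibitem{FY01} G. Freiling, V. Yurko, Inverse Sturm-Liouville Problems and Their Applications, Nova Science, Huntington, NY, 2001.

\bibitem{Gul19} N.J. Guliyev, Schr\"odinger operators with distributional potentials and boundary conditions dependent on the eigenvalue parameter, J. Math. Phys. 60 (2019), 063501.

\bibitem{Hryn11} R.O. Hryniv, Analyticity and uniform stability in the inverse singular Sturm-Liouville spectral problem, Inverse Problems 27 (2011), 065011.

\bibitem{KK74} I.S. Kac, M.G. Krein, On the spectral functions of the string, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.

\bibitem{Kas75} Y. Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, Japan. J. Math. 1 (1975), 67--84.

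\bibitem{KW82} S. Kotani, S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, Lecture Notes in Math. 923, Springer, 1982, 235--259.

\bibitem{Kuz26} M. Kuznetsova, Uniform stability of recovering the Sturm-Liouville operator on a star-graph, arXiv:2606.09405.

\bibitem{MW05} M. Marletta, R. Weikard, Weak stability for an inverse Sturm-Liouville problem with finite spectral data and complex potential, Inverse Problems 21 (2005), 1275--1290.

\bibitem{PT87} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.

\bibitem{SS10} A.M. Savchuk, A.A. Shkalikov, Inverse problems for Sturm-Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), 270--285.

\bibitem{ZQC26} M. Zhao, J. Qi, X. Chen, Inverse spectral theory of measure Sturm-Liouville problems, arXiv:2612.05406.

\end{thebibliography}

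\end{document}
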